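# Lagrangian product tori beyond the aspherical case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chekanov and Schlenk extended the classification of product tori in $\mathbb C^n$ to symplectically aspherical manifolds, and showed that it fails in general. We give the complete classification in every closed symplectic manifold, for all product tori whose smallest factor is sufficiently small. Without any smallness assumption, we classify the toric fibres of $\mathbb{CP}^n$ and the product tori in every ball. In particular, the Chekanov–Schlenk bound on the size of an isotopy is always sharp if and only if $n\le3$. Brendel's conjecture on symmetric probes turns out to be true for $\mathbb{CP}^n$ and false in general.

## 1. Introduction

Let $\rho(z)=(\pi|z_1|^2,\dots,\pi|z_n|^2)$, and put $T(x)=\rho^{-1}(x)\subset\mathbb C^n$ for $x\in\mathbb R^n_{>0}$. After reordering,
$$x=(\underbrace{a,\dots,a}_{m},\,a+d_1,\dots,a+d_k),\qquad m\ge1,\quad d_j>0 .$$
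The corresponding data of $x'$ are $a',m',d'$. Put $|x|=\sum x_i$ and $\|x\|=|x|+a$, and let $\langle d\rangle\subset\mathbb R$ be the group generated by the $d_j$. Let $B(b)$ be the closed ball of capacity $b$.

We write $L\approx L'$ if a compactly supported Hamiltonian isotopy takes $L$ to $L'$. *Tame* means geometrically bounded, as in [CS]. For a symplectic manifold $(M,\omega)$ set
$$\sigma_a(S)=\omega(S)-a\,c_1(S),\qquad G_a=\sigma_a(\pi_2(M))\subset\mathbb R .$$

### Known results

Chekanov [C1] proved that $T(x)\approx T(x')$ in $\mathbb C^n$ if and only if $a=a'$, $m=m'$ and $\langle d\rangle=\langle d'\rangle$. We write $x\simeq x'$ for these conditions. The last one is equivalent to $d'\in GL_k(\mathbb Z)d$.

Chekanov and Schlenk [CS] proved the following.

* In a tame symplectically aspherical manifold, $x\simeq x'$ remains necessary for tori in Darboux balls of capacities at least $\|x\|$ and $\|x'\|$ (Theorem 1.3). It is sufficient under a connectedness assumption on the space of ball embeddings. The published version allows manifolds that embed in a tame one.
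* In any manifold, given a Darboux ball and $c>0$, tori in the ball with the same $a$ and $m$ and with $d-d'\in G_a^k$ are Hamiltonian isotopic, provided all $d_j,d'_j\ge c$ and $a$ is small *depending on $c$* (Theorem 1.5). If $\omega(\pi_2M)$ has rank one and $c_1$ is not proportional to $\omega$, they obtain only a cyclic subgroup of $G_a$. No converse is given.
* If $x\simeq x'$, then $T(x)$ and $T(x')$ are Hamiltonian isotopic in $B(\max(\|x\|,\|x'\|))$. This is sharp if $|x|\ne|x'|$ (Theorems 1.1 and 1.2). They expected it to be sharp whenever $x'$ is not a permutation of $x$.

The invariance of $a$ and $m$ for small tori in the presence of spheres follows from [CS] and [B2]. Toric fibres have been classified in $\mathbb{CP}^2$ [STV], in $S^2\times S^2$ [B1, BK], and in some noncompact examples [B1]. Further isotopies in dimension four are constructed in [S].

Brendel [B1] found necessary conditions for all closed toric manifolds. He also used *symmetric probes* [ABM]. These are segments in the moment polytope, with primitive integral direction $v$, that end in the interiors of two facets whose primitive inward normals pair with $v$ to $1$ and $-1$. Fibres over two points symmetric about the midpoint of such a probe are Hamiltonian isotopic [B1, Theorem A]. Brendel conjectured that these moves generate all Hamiltonian equivalences of toric fibres [B1, Conjecture 1.3].

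### New results

A *chart* is a symplectic embedding $\varphi:\rho^{-1}(U)\to M^{2n}$ together with a compact set $P\subset U$, where $U\subset\mathbb R^n_{\ge0}$ is relatively open, convex and contains $0$. Its *product tori* are the tori $\varphi(T(x))$ with $x\in P\cap\mathbb R^n_{>0}$. Closed Darboux balls are examples of charts.

**Theorem A.** *Let $M$ be a closed connected symplectic manifold. More generally, let $M$ be a connected open subset of a tame manifold such that the image of $(\omega,c_1):\pi_2(M)\to\mathbb R\times\mathbb Z$ is finitely generated. Given finitely many charts, there is $\varepsilon>0$ with the following property. For all product tori $L=\varphi(T(x))$ and $L'=\varphi'(T(x'))$ in these charts with $a<\varepsilon$, the following are equivalent:*

1. *$L\approx L'$;*
2. *a symplectomorphism of $M$ takes $L$ to $L'$;*
3. *$a=a'$, $m=m'$ and $d'\in GL_k(\mathbb Z)\,d+G_a^k$.*

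The constant $\varepsilon$ does not depend on $d$ or $d'$. There is no exceptional class of closed manifolds, and no assumption on spaces of embeddings.

Condition (3) is finer than equality of the groups $\langle d\rangle+G_a$. For instance, if $G_a=g\mathbb Z$ with $g>0$, it separates $d=g/q$ from $d'=2g/q$ for odd $q\ge5$.

A closed toric manifold is covered by its vertex charts. Hence Theorem A classifies all toric fibres near the boundary of any Delzant polytope.

The hypothesis $a<\varepsilon$ cannot be replaced by a condition involving only the size of the chart, such as the one in [CS]. This is shown in Proposition 7.1.

Let $\mathcal A_k\subset GL_k(\mathbb Z)$ be the subgroup of matrices all of whose columns sum to $1$. Write $x\doteq x'$ if $a=a'$, $m=m'$ and $d'\in\mathcal A_kd$. This implies $|x|=|x'|$. The toric fibres of $\mathbb{CP}^n$, with lines of area $b$, are the tori $\widehat T(x)=T(x)/S^1$ with $x\in\mathbb R^{n+1}_{>0}$ and $|x|=b$.

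**Theorem B.** *For any two toric fibres $\widehat T(x),\widehat T(x')$ of $\mathbb{CP}^n$, the following are equivalent: they are Hamiltonian isotopic; they are related by a symplectomorphism; they are related by a sequence of symmetric probes; $x\doteq x'$.*

The necessity of $x\doteq x'$ for Hamiltonian isotopy is essentially contained in [B1, §4]. The main new point is sufficiency.

**Theorem C.** *Let $b\ge\max(|x|,|x'|)$. Then $T(x)$ and $T(x')$ are Hamiltonian isotopic through tori in $B(b)$ if and only if*
$$x\doteq x',\qquad\text{or}\qquad x\simeq x'\ \text{ and }\ b\ge\max(\|x\|,\|x'\|).$$

For $n\le3$, the relation $x\doteq x'$ means that $x'$ is a permutation of $x$ (see §5), so the expectation of [CS] is correct. It fails for every $n\ge4$, because $(1,\dots,1,2,3,4)\doteq(1,\dots,1,2,2,5)$.

**Corollary D.** *Brendel's conjecture holds for every $\mathbb{CP}^n$, but fails for a closed toric four-manifold.*

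Several ideas are borrowed. The obstructions use Chekanov's displacement energy germ. Dragging an isotropic circle across a sphere comes from [CS, §6]. Correcting actions by small fast oscillations is a standard $h$-principle device [G]; compare [CS, Lemma 6.3].

We use the following two results.

**(E)** [C2] Let $L$ be a closed Lagrangian in a tame manifold $(M,\omega,J)$. Its displacement energy $E(L)$ is at least the least area of a nonconstant $J$-holomorphic sphere or disc with boundary on $L$.

**(P)** [CS, Theorem B.1] Let $y,y'\in\mathbb R^l_{>0}$ satisfy $\langle y\rangle=\langle y'\rangle$. Then they are joined by a sequence in $\mathbb R^l_{>0}$ in which each step swaps two entries, adds one entry to another, or subtracts one entry from another. The sequence can be chosen so that each term is, up to permutation, entrywise at most $y$ or entrywise at most $y'$.

## 2. Obstructions

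We add to the given charts their compositions with coordinate permutations. Thus we may assume that $x$ and $x'$ are ordered as in §1. For each chart, fix a compact convex neighbourhood $P_1$ of $P\cup\{0\}$ in $U$.

**Lemma 2.1.** *There is $\hbar>0$ such that $E(\varphi T(y))\ge\min(\min_i y_i,\hbar)$ for all $y\in P_1\cap\mathbb R^n_{>0}$, and $E(\varphi T(y))=\min_i y_i$ if moreover $\min_i y_i<\hbar$.*

*Proof.* It suffices to prove the lower bound in the ambient tame manifold. Let $P_2$ be a compact neighbourhood of $P_1$ in $U$. Choose a tame $J$ that is standard on $K=\varphi\rho^{-1}(P_2)$.

The areas of nonconstant spheres have a positive lower bound. By monotonicity, so do the areas of discs that have boundary in $\varphi\rho^{-1}(P_1)$ and leave $K$. A nonconstant disc in $K$ with boundary on $\varphi T(y)$ has area $\sum n_iy_i$, with integers $n_i\ge0$ not all zero. Now (E) gives the lower bound.

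A circle of area $y_i$ can be displaced with energy arbitrarily close to $y_i$, inside a disc of area arbitrarily close to $2y_i$. Cut this Hamiltonian off in the other variables. If $y_i$ is small, the result is supported in $\rho^{-1}(U)$. This gives the upper bound after decreasing $\hbar$. ∎

For small $\zeta\in H^1(L;\mathbb R)$, let $E_L(\zeta)$ be the displacement energy of the graph, in a Weinstein neighbourhood, of a small closed form of class $\zeta$. The germ of $E_L$ at $0$ is well defined and natural under symplectomorphisms [CS, §2.2].

**Proof of (2)⇒(3) in Theorem A.** Take $\varepsilon\le\hbar$, with $\hbar$ valid for all the charts, and let $\psi(L)=L'$. By Lemma 2.1, $E(L')=E(L)=a<\hbar$, and hence $a'=a$.

Let $\gamma_i\in H_1(L)$ and $\gamma_i'\in H_1(L')$ be the classes of the circle factors. Lemma 2.1 gives
$$E_L(\zeta)=a+\min_{i\le m}\zeta(\gamma_i),\tag{2.1}$$
and likewise for $L'$. The differentials of this germ at its smooth points are exactly $\gamma_1,\dots,\gamma_m$. Hence $m=m'$, and $\psi_*$ maps $\{\gamma_1,\dots,\gamma_m\}$ onto $\{\gamma_1',\dots,\gamma_m'\}$. So there is $B\in GL_k(\mathbb Z)$ with
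$$\psi_*\gamma_{m+j}\equiv\sum_lB_{jl}\gamma'_{m+l}\pmod{\gamma'_1,\dots,\gamma'_m}.\tag{2.2}$$

For $\gamma\in H_1(L)$, choose a disc $D$ in $M$ whose boundary lies on $L$ and represents $\gamma$. Put
$$\alpha(\gamma)=\omega(D)-\tfrac a2\mu(D)\in\mathbb R/G_a,$$
where $\mu$ is the Maslov index. Two choices of $D$ differ by a sphere, so $\alpha$ is well defined. It is preserved by $\psi$. Using discs in the chart, we see that $\alpha$ is the homomorphism with $\alpha(\gamma_i)=x_i-a$. Applying it to (2.2) gives
$$d\equiv Bd'\pmod{G_a^k}.\tag{2.3}$$
This proves (3). ∎

Smallness entered only through (2.1). In a tame manifold, (2.1) holds for tori in a Darboux ball $B(b)$ whenever $\|x\|<b$ and $a$ is below the least area of a nonconstant $J$-sphere, for some tame $J$ that is standard on the ball [B2, §1.6]. So (2)⇒(3) holds in that whole range. In the aspherical case this is the obstruction of [CS].

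## 3. Tubes

Fix $m\ge1$ and $k=n-m$. Let $\lambda=\frac12\sum(x_i\,dy_i-y_i\,dx_i)$ be the standard primitive of the symplectic form on a complex vector space. Put $\mathbb T=\mathbb R/\mathbb Z$ and
$$N=\mathbb C^m\times\mathbb R^k\times\mathbb T^k\ni(w,p,\theta),\qquad \lambda_N=\lambda+p\cdot d\theta .$$
The *core* is $Z=\{w=0,\ p=0\}$, and $N(\delta)=\{|w|<\delta,\ |p|<\delta\}$. Let $\tau_q$ be translation by $q\in\mathbb C^m\times\mathbb R^k$. Define
$$L_{a,p}=T(a,\dots,a)\times\{p\}\times\mathbb T^k,\qquad L_a=L_{a,0}.$$

A *tube* in a symplectic $2n$-manifold is a symplectic embedding $F$ of some $N(\delta)$. We allow $\delta$ to be decreased. Families of tubes are smooth, have compact parameter sets, and are defined on a common $N(\delta)$.

The *flux* of a path of tubes is the vector in $\mathbb R^k$ of areas swept out by the $k$ coordinate circles of $Z$. For a tube in $\mathbb C^n$ or in $N$, the *action* $\operatorname{Act}F\in\mathbb R^k$ is the vector of integrals of $\lambda$ or $\lambda_N$ over the images of these circles. In these two manifolds, the flux of a path is the change of action.

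### Flexibility of tubes

**Lemma 3.1.** *For all $\delta,R>0$ there is a family $W_v$, $v\in[-R,R]^k$, of tubes in $N(\delta)$ such that $W_0$ is the inclusion and $\operatorname{Act}W_v=v$.*

*Proof.* Fix $j$ and write $w_1=\xi+i\eta$. For functions $f,g$ of $\theta_j$ and a constant $c$, the map
$$(\xi,\eta,p_j)\mapsto(\xi+f,\ \eta+g,\ p_j+c-g'\xi+f'\eta),$$
with the other coordinates unchanged, is a symplectomorphism of $N$. Its action is $(c+\oint f\,dg)e_j$. For $t\in[-1,1]$ and $\nu\in\mathbb N$ take
$$f=\frac{t}{\sqrt\nu}\cos2\pi\nu\theta_j,\qquad g=\frac{Rt^2}{\pi\sqrt\nu}\sin2\pi\nu\theta_j,\qquad c=\frac{\delta t}2 .$$
The action is then $(\delta t/2+Rt^3)e_j$. Its $j$-th entry has positive derivative in $t$, and its range contains $[-R,R]$. Use this entry as the parameter.

For large $\nu$, all these maps send $Z$ into $N(\delta)$. By compactness they send some $N(\delta')$ into $N(\delta)$. Repeat the construction for the next index, with $\delta'$ in place of $\delta$, and compose the $k$ families. The actions add. ∎

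**Lemma 3.2.** *Suppose tubes $F_0,F_1$ in $M$ are joined by a path of flux zero. Then $\psi F_0=F_1$ near $Z$ for some compactly supported Hamiltonian diffeomorphism $\psi$.*

*Proof.* Let $h(t)$ be the flux of the path $F_t$ up to time $t$. The path $F_t\circ W_{-h(t)}$ has the same endpoints, and its flux vanishes at all times. So assume $h\equiv0$.

The closed forms $F_t^*(\iota_{\dot F_t}\omega)$ on $N(\delta)$ then have zero periods. Cut off their primitives and transport them to $M$ by $F_t$. The resulting Hamiltonian isotopy satisfies $\psi_tF_0=F_t$ on $N(\delta/2)$. ∎

Let $X\subset\mathbb R^k$ be compact and convex. Call a family $(F_u)_{u\in X}$ *normalized* if its flux along every segment from $u$ to $v$ is $v-u$. For such a family, the path $F_{u+tp}\circ\tau_{(0,(1-t)p)}$ has zero flux at all times. By the second paragraph of the last proof,
$$F_u(L_{a,p})\approx F_{u+p}(L_a)\tag{3.1}$$
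whenever $u,u+p\in X$ and $a,|p|$ are below a constant that depends only on the family.

**Lemma 3.3.** *Let $F_u,F'_u$ be normalized families over $X$. Suppose that for each $u$ the tubes $F_u$ and $F'_u$ are joined by a path of flux zero. Then there is $\varepsilon>0$ such that $F_u(L_a)\approx F'_u(L_a)$ for all $u\in X$ and all $a<\varepsilon$.*

*Proof.* Fix $u$. By Lemma 3.2, $F_u(L_{a,p})\approx F'_u(L_{a,p})$ for all small $a$ and $p$. By (3.1), the conclusion holds on a neighbourhood of $u$ in $X$, with some constant $\varepsilon_u>0$. Finitely many of these neighbourhoods cover $X$. ∎

### Standard tubes

Write $[s,\vartheta]=\sqrt{s/\pi}\,e^{2\pi i\vartheta}$ and $r=\pi|w_1|^2$. On the connected set $\Omega=\{p_j+r>0\text{ for all }j\}\subset N$, define
$$\Phi(w,p,\theta)=\big(e^{-2\pi i(\theta_1+\dots+\theta_k)}w_1,\ w_2,\dots,w_m,\ [p_1+r,\theta_1],\dots,[p_k+r,\theta_k]\big).$$
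This is an embedding into $\mathbb C^n$ with $\Phi^*\lambda=\lambda_N$, and
$$\Phi(L_{a,d})=T(a,\dots,a,a+d_1,\dots,a+d_k).$$
For $k\ge2$, let $\Phi'$ and $\Xi$ be the analogous maps for the pairs $(m,k-1)$ and $(n-1,1)$. Then
$$\Phi=\Xi\circ(\Phi'\times\mathrm{id}).\tag{3.2}$$

The tubes $\Phi\tau_q$ with $\{q\}\times\mathbb T^k\subset\Omega$ are all joined by paths, and $\Phi\tau_{(w,p)}$ has action $p$. Call a tube in $\mathbb C^n$ *standard* if it is joined to these by a path.

A *standard tube in $M$* is a tube presented as $\varphi F$, where $\varphi$ is a chart and $F$ is a standard tube with image in $\rho^{-1}(U)$. Its action is defined to be $\operatorname{Act}F$.

**Lemma 3.4.** *Any two standard tubes $\varphi F$ and $\varphi'F'$ in $M$ are joined by a path of flux $\operatorname{Act}F'-\operatorname{Act}F$.*

*Proof.* A tube in $\mathbb C^n$ can be rescaled to the tube $sF(w/s,p/s^2,\theta)$, for $0<s\le1$. The domains of charts are star-shaped. So $F$ and $F'$ can be moved, inside their respective domains, into an arbitrarily small ball about $0$. Rescaling a path from $F$ to $F'$ joins them in that ball. Along all these paths the flux is the change of action.

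Since $M$ is connected, the restrictions of $\varphi$ and $\varphi'$ to a small ball are isotopic through symplectic embeddings. This isotopy contributes no flux, because the core circles bound discs in the ball. ∎

For $A\in GL_k(\mathbb Z)$ put $\hat A(w,p,\theta)=(w,Ap,A^{-T}\theta)$. This map preserves $\lambda_N$ and $L_a$, and $\operatorname{Act}(F\hat A)=A^{-1}\operatorname{Act}F$.

**Lemma 3.5.** *If $F$ is a standard tube in $\mathbb C^n$, then so is $F\hat A$.*

*Proof.* The matrices with this property form a subgroup, and each can be tested on a single standard tube. Permutation matrices belong to the subgroup, since for them $\Phi\hat A$ is $\Phi$ followed by a unitary map. Let $s$ be the swap of the complex coordinates $1$ and $m+1$.

Suppose $k\ge2$, and take $q=(0,p)$ with all $p_j>0$. The map $\Xi$ is defined on all of $\mathbb C^{n-1}\times\{p_k>0\}\times\mathbb T$, and unitary groups are connected. So by (3.2), the tube $s\,\Xi\,(s\Phi'\times\mathrm{id})\,\tau_q$ is standard. The map $s\,\Xi\,(s\Phi'\times\mathrm{id})$ differs from $\Phi$ only in the coordinates
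$$z_1=e^{-2\pi i(\theta_1+\dots+\theta_{k-1})}w_1,\qquad z_{m+1}=[p_1+r,\theta_1-\theta_k],\qquad z_n=[p_k+p_1+r,\theta_k].$$
It therefore equals $\Phi\hat A$ for the transvection $A:p_k\mapsto p_k+p_1$. This transvection and the permutations generate $GL_k(\mathbb Z)$.

Suppose $k=1$. Near $w_1=1$, write $w_1=[r,\beta]$ with $\beta$ real and close to $0$. The maps
$$S_t(r,\beta,p,\theta)=(r+tp,\ \beta,\ -p,\ t\beta-\theta),\qquad 0\le t\le1,$$
with $w_2,\dots,w_m$ unchanged, are symplectic. We have $S_0=\hat A$ for $A=-1$, and $\Phi S_1=s\Phi$. Thus $\Phi S_t\tau_{(e_1,0)}$ joins $\Phi\tau_{(e_1,0)}\hat A$ to a standard tube. ∎

### Dragging a tube across a sphere

For $c\in\mathbb Z$ and $1\le j\le k$ define
$$R^j_c(w,p,\theta)=(e^{2\pi ic\theta_j}w_1,w_2,\dots,w_m,\ p-c\,r\,e_j,\ \theta).$$
This map preserves $\lambda_N$, fixes $Z$ pointwise, and sends $L_a$ to $L_{a,-cae_j}$.

**Lemma 3.6.** *For every $S\in\pi_2(M)$ and every $j$, some standard tube $F$ in $M$ is joined to $FR^j_{-c_1(S)}$ by a path of flux $\omega(S)e_j$.*

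*Proof.* **The case $k=1$.** Let $F=\varphi\,\Xi\,\tau_{(0,u)}$, with $u>0$ small. Take the constant homotopy of its core circle and form the connected sum with a sphere representing $S$. Since $\dim M\ge4$, a generic perturbation relative to the ends is a loop $C_t$ of embedded parametrized circles.

The covectors $\iota_{\dot C_t}\omega$ along $C_t$ extend to closed $1$-forms near $C_t$, smoothly in $t$. Indeed, pull back the tangential part by a tubular projection, and add the differential of a suitable function vanishing on the circle. The flow of the dual vector fields gives a path of tubes $F_t$ with $F_0=F$ and with cores $C_t$. Its flux is $\omega(S)$.

The germ $K=F^{-1}F_1=(K^w,K^p,K^\theta)$ fixes $Z$ pointwise. Along $Z$, its differential fixes $\partial_\theta$ and hence preserves $\iota_{\partial_\theta}\omega=-dp$. So $dK^p=dp$ along $Z$. By Taylor's formula, the symplectic germs
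$$K_s(w,p,\theta)=(s^{-1}K^w,\ s^{-2}K^p,\ K^\theta)(sw,s^2p,\theta),\qquad 0<s\le 1,$$
extend smoothly to $s=0$. The limit has the form
$$K_0(w,p,\theta)=(B(\theta)w,\ p+Q_\theta(w),\ \theta),$$
with $B(\theta)$ linear and $Q_\theta$ quadratic.

Such a map is symplectic exactly when $B(\theta)\in Sp(2n-2)$ and $Q_\theta(w)=-\frac12\omega(B(\theta)w,B'(\theta)w)$. The loop $B$ is homotopic to $\operatorname{diag}(e^{2\pi ic\theta},1,\dots,1)$ for some integer $c$. Thus $K$ is joined to $R^1_c$ through symplectic germs fixing $Z$. We extend the path $F_t$ accordingly. It now ends at $FR^1_c$ and has the same flux.

To find $c$, take $a$ small and let $\gamma$ be a $\theta$-circle in $L_a$. The loop $F(\gamma)$ has class $\gamma_n-\gamma_1$ in a product torus, so it bounds a disc of Maslov index $0$ in the chart. Attach the cylinder swept out by $F_t(\gamma)$. This gives a disc of Maslov index $0$ bounded by $FR_c^1(\gamma)$.

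That loop has class $\gamma_n-\gamma_1+c\gamma_1$ in a product torus, so it also bounds a disc of index $2c$ in the chart. The first disc minus the second is homologous to $S$. Hence $-2c=2c_1(S)$, as required.

**The case $k\ge2$.** By Lemma 3.5, applied to a permutation, we may assume $j=k$. Let $F_t$ be the path just constructed for the pair $(n-1,1)$. Put $H=(\Phi'\tau_{(0,v)})\times\mathrm{id}$, where $v\in\mathbb R^{k-1}_{>0}$ is so small that $H(Z)$ lies in the common domain of the $F_t$.

The tube $F_0H$ is standard by (3.2), and $R^1_cH=HR^k_c$. Under $H$, the first $k-1$ core circles become contractible in the domain of the $F_t$, and the last becomes homotopic to its core. So the path $F_tH$ has flux $\omega(S)e_k$, and it has the required endpoints. ∎

## 4. Proof of Theorem A

The implication (1)⇒(2) is trivial, and (2)⇒(3) was proved in §2. We now prove (3)⇒(1); tameness is not needed for this. There are finitely many values of $m$, so we fix one.

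Choose $S_1,\dots,S_h\in\pi_2(M)$ whose images generate the image of $(\omega,c_1)$. Choose $C$ such that $C\ge|\omega(S_i)|+|c_1(S_i)|$ for all $i$, and $P_1\subset[0,C]^n$ for all charts.

Composing one standard tube with the family of Lemma 3.1 gives a family $H_u$, $u\in[-3C,3C]^k$, of standard tubes in $M$ with action $u$. This family is normalized. For small $a\le1$ put
$$\Lambda_a(u)=H_u(L_a).$$
The entries of $u$ may be zero, negative, or larger than the charts allow. This freedom is what removes the restrictions of [CS, Theorem 1.5].

Each of the next three steps holds for all sufficiently small $a$, uniformly in the other variables.

**Step 1: $\varphi(T(x))\approx\Lambda_a(d)$ for $x\in P$.**

Let $X=\{u\in\mathbb R^k_{\ge0}:(0,u)\in P_1\}$. If $a$ is small, then $x\in P$ implies $d\in X$. Choose $\eta>0$ such that $\Phi(w,u,\theta)\in\rho^{-1}(U)$ at all points of $\Omega$ with $u\in X$ and $|w|\le2\eta$.

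The tubes $F_u=\varphi\Phi\tau_{(\eta e_1,u)}$ form a smooth family over *all* of $X$, including the points where some $u_j=0$. They are standard, of action $u$. By Lemmas 3.3 and 3.4, $F_u(L_a)\approx\Lambda_a(u)$.

All $d_j$ are positive, so $\Phi$ is defined on $\mathbb C^m\times\{d\}\times\mathbb T^k$. If $L_a\subset\{|w|\le\eta\}$, then $\varphi\Phi\tau_{(t\eta e_1,d)}(L_a)$, $0\le t\le1$, is an exact Lagrangian isotopy from $\varphi(T(x))$ to $F_d(L_a)$. This proves Step 1. It also proves the theorem when $k=0$.

**Step 2: $\Lambda_a(Au)\approx\Lambda_a(u)$ for $u\in[-C,C]^k$, if $A$ is a permutation, a sign change or an elementary transvection.**

By Lemma 3.5, the tubes $H_{Au}\hat A$ are standard, of action $u$. Apply Lemmas 3.3 and 3.4, and use $\hat A(L_a)=L_a$.

**Step 3: $\Lambda_a(u)\approx\Lambda_a(u-\sigma_a(S)e_j)$ for $u\in[-2C,2C]^k$, $S=\pm S_i$ and all $j$.**

Let $F$ be given by Lemma 3.6. Put $R=R^j_{-c_1(S)}$ and $v=u-\omega(S)e_j$. Lemmas 3.4 and 3.6 give paths
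$$H_u\rightsquigarrow F\rightsquigarrow FR\rightsquigarrow H_vR$$
of total flux $(\operatorname{Act}F-u)+\omega(S)e_j+(v-\operatorname{Act}F)=0$. The families $u\mapsto H_u$ and $u\mapsto H_vR$ are both normalized. By Lemma 3.3 and (3.1),
$$\Lambda_a(u)\approx H_v(L_{a,\,c_1(S)ae_j})\approx\Lambda_a(v+c_1(S)ae_j)=\Lambda_a(u-\sigma_a(S)e_j).$$

**Conclusion.** Only finitely many families were used, so one $\varepsilon$ works for all three steps. Let $a<\varepsilon$ and assume (3). By Step 1, it suffices to show $\Lambda_a(d)\approx\Lambda_a(d')$.

If $G_a=0$, then $\langle d\rangle=\langle d'\rangle$. The sequence given by (P) stays in $[0,C]^k$, and Step 2 applies to each of its moves.

If $G_a\ne0$, then some $g=\sigma_a(S_i)$ satisfies $0<|g|\le C$. Two points of $[-2C,2C]^k$ that are congruent modulo $g\mathbb Z^k$ are joined inside that cube by steps $\pm ge_j$. By Step 3, $\Lambda_a$ therefore induces a map from $\mathbb R^k/g\mathbb Z^k$ to the set of Hamiltonian isotopy classes.

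Every point of this quotient has a representative in $[-C,C]^k$. By Steps 2 and 3, the induced map is thus invariant under generators of $GL_k(\mathbb Z)$ and of the translation group $G_a^k$. So it takes the same value at $d$ and $d'$. ∎

## 5. An arithmetic result

A *transfer* on $d\in\mathbb R^k_{>0}$ replaces $(d_j,d_l)$ by $(d_j+d_i,\,d_l-d_i)$, where $i,j,l$ are distinct and $d_l>d_i$. The inverse of a transfer is a transfer. Call two vectors *connected* if they are related by a sequence of transfers and permutations. All these moves are given by matrices in $\mathcal A_k$.

**Proposition 5.1.** *If $d,d'\in\mathbb R^k_{>0}$ and $d'\in\mathcal A_kd$, then $d$ and $d'$ are connected.*

*Proof.* Normalize so that $|d|=|d'|=1$. Write $d=(y,1-|y|)$ and $d'=(y',1-|y'|)$. The hypothesis says that
$$y'=By+v,\qquad B\in GL_{k-1}(\mathbb Z),\quad v\in\mathbb Z^{k-1}.\tag{5.1}$$
For $k\le1$ there is nothing to prove. For $k=2$, equation (5.1) forces $y'\in\{y,1-y\}$, so $d'$ is a permutation of $d$. Now let $k\ge3$, and put $\Gamma=\langle d\rangle=\langle d'\rangle$.

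**Case 1: $\Gamma=g\mathbb Z$ with $g>0$.** Among the vectors connected to $d$, choose one whose least entry is as small as possible, and call that entry $d_1$. Any other entry can be brought into $(0,d_1]$ by transfers of $d_1$ to a third entry. By minimality it then equals $d_1$.

So all entries are multiples of $d_1$, and $d_1=g$. Transfers to the last entry now lead to $(g,\dots,g,1-(k-1)g)$. The same argument applies to $d'$.

**Case 2: $\operatorname{rank}\Gamma\ge2$ and $k=3$.** A *superbase* is a triple $(u_1,u_2,u_3)$ in $\mathbb Z^2$ with sum $0$ such that $u_1,u_2$ is a basis, taken up to order and overall sign. Any two superbases are joined by *flips* $(u_1,u_2,u_3)\mapsto(u_1,-u_2,u_2-u_1)$ [Co, Lecture 1].

Define $\chi:\mathbb Z^2\to\mathbb R/\mathbb Z$ by $\chi(u)=u\cdot y$. Call a superbase *good* if all $\chi(u_i)\ne0$. Then, for exactly one choice of overall sign, the representatives of the $\chi(u_i)$ in $(0,1)$ sum to $1$. This attaches an unordered positive triple to each good superbase. The standard basis gives $d$, and the rows of $B$ give $d'$.

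Consider a flip between good superbases, and let $(t_1,t_2,t_3)$ be the first triple. Then $t_1\ne t_2$, say $t_1<t_2$. The second triple is
$$(t_1,\,1-t_2,\,t_2-t_1)=(t_1,\,t_3+t_1,\,t_2-t_1).$$
So the two triples are connected. If $\chi$ vanishes on no primitive vector, every superbase is good and we are done.

Otherwise the image $\Gamma/\mathbb Z$ of $\chi$ is infinite cyclic. Thus $\chi(u)=\nu(u)\beta$ for an irrational $\beta$ and a surjective homomorphism $\nu:\mathbb Z^2\to\mathbb Z$. Arrange a good superbase so that $\nu(u_1),\nu(u_2)>0$. If these coprime integers differ, the flip is good and decreases $\max_i|\nu(u_i)|$. So flips through good superbases lead to the values $(1,1,-2)$. Both $d$ and $d'$ are therefore connected to the triple determined by $(\beta,\beta,-2\beta)$.

**Case 3: $\operatorname{rank}\Gamma\ge2$ and $l:=k-1\ge3$.** Let $Y$ be the set of $z\in\mathbb R^l$ with $\operatorname{rank}\langle z\rangle\ge2$. After permuting $d$ and $d'$, we may assume $y,y'\in Y$.

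For $z\in Y$, the Euclidean algorithm gives a basis of $\langle z\rangle$ consisting of arbitrarily small positive numbers. Repeating entries if necessary, we find $h\in\mathbb R^l_{>0}$ with $\langle h\rangle=\langle z\rangle$ and $|h|<1$. Let $[z]$ be the set of vectors connected to $(h,1-|h|)$.

By (P), $[z]$ depends only on $\langle z\rangle$. Indeed, the sequence in (P) stays in $\{|h|<1\}$, and its steps are permutations, or transfers to or from the last entry. In particular $[By]=[y]$. We must show $[y]=[y']$.

*Claim. Let $z\in Y$ and $t\in\mathbb Z^l$. If the group $H=\{u\cdot z: u\in\mathbb Z^l,\ u\cdot t=0\}$ has rank at least $2$, then $z+t\in Y$ and $[z+t]=[z]$.*

The group $H$ does not change when $z$ moves in the direction $t$, so we may assume that $t$ is primitive. By $GL_l(\mathbb Z)$-invariance we may assume $t=-e_1$. Then $H=\langle z_2,\dots,z_l\rangle$.

Choose positive generators $h_2,\dots,h_l$ of $H$ with sum less than $\frac12$. Since $H$ is dense, there is $h_1\in(0,\frac12)$ with $h_1\equiv z_1$ modulo $H$. The vector $(h,1-|h|)$ represents $[z]$. Its last entry is congruent to $1-z_1$ modulo $H$. Swapping its first and last entries therefore gives a representative of $[z-e_1]$. This proves the claim.

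The hypothesis of the claim holds for all $t$ outside a proper subspace $V_z\subset\mathbb R^l$. If $\operatorname{rank}\langle z\rangle\ge3$, it always holds. If the rank is $2$, the lattice $K=\{u\in\mathbb Z^l:u\cdot z=0\}$ is nonzero because $l\ge3$. For $t\notin K^\perp$, the subgroup $K+(t^\perp\cap\mathbb Z^l)$ has finite index in $\mathbb Z^l$, so $H$ has rank $2$.

Choose $t\in\mathbb Z^l$ with $t\notin V_{By}$ and $t-v\notin V_{y'}$. Then
$$[y]=[By]=[By+t]=[y'+(t-v)]=[y'].\qquad∎$$

## 6. Projective spaces and balls

**Lemma 6.1.** *If $x\doteq x'$, then $T(x)$ and $T(x')$ are Hamiltonian isotopic through tori in the sphere $\partial B(|x|)$. Moreover, $\widehat T(x)$ and $\widehat T(x')$ are related by symmetric probes.*

*Proof.* Transpositions are realized by unitary isotopies, and by probes in the directions $e_i-e_j$. By Proposition 5.1, it remains to realize a transfer. Up to order, a transfer changes four coordinates as follows:
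$$(a,\ a+d_i,\ a+d_j,\ a+d_l)\ \longmapsto\ (a+d_i,\ a,\ a+d_j+d_i,\ a+d_l-d_i).$$
This is the reflection of the symmetric probe in direction $(1,-1,1,-1)$ with endpoints
$$(0,\ 2a+d_i,\ d_j,\ 2a+d_l)\quad\text{and}\quad(2a+d_i,\ 0,\ 2a+d_i+d_j,\ d_l-d_i).$$

To obtain an isotopy in the sphere, consider the embedding $\Theta:\mathbb C^2\times\mathbb T^2\to\mathbb C^4$ given by
$$\Theta(w,\theta)=\big(e^{-2\pi i\theta_1}w_1,\ e^{-2\pi i\theta_2}w_2,\ [d_j+\pi|w_1|^2,\theta_1],\ [d_l-d_i+\pi|w_2|^2,\theta_2]\big).$$
It satisfies $\Theta^*\lambda=\lambda+d_j\,d\theta_1+(d_l-d_i)\,d\theta_2$, and $|\Theta|$ depends only on $|w|$. Let $g_t\in U(2)$ join the identity to the swap. Then $\Theta(g_tT(a,a+d_i)\times\mathbb T^2)$ is an exact Lagrangian isotopy that stays in a sphere and has the required ends. Take its product with the remaining circles. ∎

In $\mathbb{CP}^n$, the group $H_2(\mathbb{CP}^n,\widehat T(x))$ has a basis $D_1,\dots,D_{n+1}$ dual to the coordinate hyperplanes. We have $\omega(D_i)=x_i$ and $\mu(D_i)=2$, and $\sum D_i$ is the class of a line. The classes $\gamma_i=\partial D_i$ satisfy only the relation $\sum\gamma_i=0$.

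By (E) and positivity of intersections, $E(\widehat T(x))\ge a$. Equality holds if some $x_i>a$. Indeed, $\{z_i\ne0\}$ is an open ball of capacity $b$, in which the fibre is a product torus $T(y)$ with $\|y\|=b-x_i+a<b$. The displacement from Lemma 2.1 fits into this ball. Hence (2.1) holds for every fibre except the central one, with linearly independent classes $\gamma_1,\dots,\gamma_m$.

**Proof of Theorem B.** By Lemma 6.1 and [B1, Theorem A], it remains to show that $x\doteq x'$ whenever a symplectomorphism $\psi$ takes $\widehat T(x)$ to $\widehat T(x')$. The central fibre is the only one with energy at least $b/(n+1)$. So we may assume that neither fibre is central.

As in §2, we get $a=a'$, $m=m'$, and $\psi_*\{\gamma_1,\dots,\gamma_m\}=\{\gamma'_1,\dots,\gamma'_m\}$. A relative class is determined by its boundary and its area. Therefore $\psi_*$ maps $\{D_1,\dots,D_m\}$ onto $\{D'_1,\dots,D'_m\}$. Modulo the latter classes,
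$$\psi_*D_{m+j}\equiv\sum_lB_{jl}D'_{m+l}\qquad\text{for some }B\in GL_k(\mathbb Z).$$
Evaluating $\omega-\frac a2\mu$ gives $d=Bd'$. Since $\psi_*$ fixes the class of a line, the columns of $B$ sum to $1$. Thus $x\doteq x'$. ∎

**Proof of Theorem C.** Sufficiency follows from Lemma 6.1 and [CS, Theorem 1.1].

Conversely, suppose the tori are Hamiltonian isotopic in $B(b)$. Then $x\simeq x'$ by Chekanov's theorem. Assume that $b<\max(\|x\|,\|x'\|)$, say $b<c<\|x\|$. Cutting off the isotopy gives a Hamiltonian diffeomorphism $\psi$, compactly supported in the open ball of capacity $c$, with $\psi T(x)=T(x')$.

First view $\psi$ as a map of $\mathbb C^n$. There (2.1) holds for all product tori, and $G_a=0$. So (2.2) holds for some $B$, and $d=Bd'$ by (2.3).

Next, as in [CS, §3], view $\psi$ as a map of $\mathbb{CP}^n$ with lines of area $c$. It takes $\widehat T(x,c-|x|)$ to $\widehat T(x',c-|x'|)$. Since $c-|x|<a$, the last coordinate is the unique minimum of the first vector. The second vector has the same minimum, which must be its last coordinate because $a'=a$.

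Comparing energy germs shows that $\psi_*\gamma_{n+1}=\gamma'_{n+1}$. This means $\psi_*(\gamma_1+\dots+\gamma_n)=\gamma'_1+\dots+\gamma'_n$. Hence the columns of $B$ sum to $1$, and $x\doteq x'$. ∎

## 7. Two examples

**Proof of Corollary D.** The first assertion is part of Theorem B. For the second, put $\kappa=1/100$ and define affine functions of $(X,Y)\in\mathbb R^2$ by
$$\ell_1=2X-Y,\quad \ell_2=2Y-X,\quad \ell_3=3-X-Y,\quad \ell_{ij}=\tfrac13(2\ell_i+\ell_j)-\kappa\quad(i\ne j).$$
Let $\Delta$ be the polygon on which all nine functions are nonnegative. Its inward normals, in cyclic order, are
$$(2,-1),\ (1,0),\ (0,1),\ (-1,2),\ (-1,1),\ (-1,0),\ (-1,-1),\ (0,-1),\ (1,-1).$$
So $\Delta$ is Delzant. On the edge $\{\ell_{ij}=0\}$ we have $0\le\ell_i\le\kappa$ and $\kappa\le\ell_j\le3\kappa$. This edge corresponds to a sphere of area $\kappa$ and self-intersection $-2$, on which $c_1$ vanishes. Hence $\kappa\in G_a$ for all $a$.

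For $0<a<\kappa$, let $q$ and $q'$ be the points at which $(\ell_1,\ell_2,\ell_3)$ equals $(a,1,2-a)$ and $(a,1+3\kappa,2-a-3\kappa)$, respectively. In the chart at the vertex $\ell_1=\ell_{12}=0$, their fibres have the form $T(a,a+d)$ and $T(a,a+d+\kappa)$. They stay in a compact part of this chart as $a\to0$. By Theorem A, they are Hamiltonian isotopic for small $a$.

Consider a symmetric probe through $q$ with direction $v$, and put $n_i=d\ell_i(v)$. The three integers $n_i$ are congruent modulo $3$, so the probe cannot join two of the edges $\{\ell_i=0\}$. We may therefore assume that it starts on an edge $\{\ell_{ij}=0\}$, with $2n_i+n_j=3$. There are three possibilities.

* If $n_i<0$ or $n_j<0$, the probe has lattice length at most $3\kappa$. Then $\ell_{ij}\le3\kappa$ along it, whereas $\ell_{ij}(q)>\frac14$.
* If $(n_i,n_j)=(1,1)$, then $|\ell_i-\ell_j|\le3\kappa$ along it. This fails at $q$.
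* If $(n_i,n_j)=(0,3)$, then $\ell_i\le\kappa$ along it. So $i=1$, and the probe is $\{\ell_1=a\}\cap\Delta$.

The reflection of this last probe is induced by the integral symmetry of $\Delta$ that exchanges $\ell_2$ and $\ell_3$. So the only points reachable from $q$ by symmetric probes are $q$ and its mirror image. Neither of them is $q'$. ∎

Finally, we show that the constant $\varepsilon$ in Theorem A must depend on $M$, and not only on the size of the chart. The proof is a standard neck-stretching argument; compare [DGI].

**Proposition 7.1.** *For every $b\ge6$ there is a closed symplectic four-manifold with a Darboux ball $B(b)$ whose tori $L=T(2,3)$ and $L'=T(2,4)$ satisfy condition (3) of Theorem A but are not Hamiltonian isotopic in the manifold.*

*Proof.* Take $\mathbb{CP}^2$ with lines of even integer area $2q>b+1$. Let $M$ be its toric blow-up with an exceptional sphere $\Sigma$ of area $1$. Then $M\setminus\Sigma$ contains $B(b)$. Since $\sigma_2(\Sigma)=-1$, condition (3) holds.

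The class $[\Sigma]$ has minimal positive area. So for every compatible $J$ it is represented by a unique $J$-holomorphic sphere, which is embedded and depends continuously on $J$ [M].

Suppose $\psi(L')=L$ for a Hamiltonian diffeomorphism $\psi$. Choose a path of compatible structures $J_t$ such that $\Sigma$ is $J_0$-holomorphic and $\psi(\Sigma)$ is $J_1$-holomorphic. Near $L$, take $J_t$ independent of $t$ and adapted to a flat metric on $L$. Stretch the neck along the boundary of a small Weinstein neighbourhood of $L$.

Suppose that, for arbitrarily long necks, the sphere of class $[\Sigma]$ meets $L$ for some $t$. Then SFT compactness [BEHWZ] gives a genus zero building with a nonempty part in $T^*L$. The flat torus has no contractible closed geodesics, so the building has at least two nonconstant components in $M\setminus L$. Each has positive integer area, because $\omega$ is integral on $H_2(M,L)$. This contradicts $\omega(\Sigma)=1$.

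Hence $\Sigma$ and $\psi(\Sigma)$ are isotopic in $M\setminus L$. It follows that $\psi_*:H_2(M,L')\to H_2(M,L)$ preserves the intersection number with $\Sigma$.

For either torus, the classes with Maslov index $0$ and intersection number $0$ are generated by $D_2-D_1$ and $[\text{line}]-3D_1$, where $D_1,D_2$ are the coordinate discs in the ball. Their areas generate $\mathbb Z$ for $L$ and $2\mathbb Z$ for $L'$. This is a contradiction. ∎
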